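\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\F{\mathcal F}
\newcommand\FO{\mathcal F_{\mathcal O}}
\newcommand\A{\mathcal A}
\newcommand\W{\mathcal W}
\newcommand\K{\mathbf K}
\newcommand\dbar{\bar\partial}

\title{The Oka principle with boundary regularity on pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the parametric Oka principle for bundles with Oka fibres in the big H\"older--Zygmund classes $\Lambda^r$, with no loss of exponent, on strongly pseudoconvex domains with $C^2$ boundary in Stein manifolds. This answers a question of Forstneri\v c. We also prove it in $C^\infty$ and in Sobolev classes on every smoothly bounded weakly pseudoconvex domain. Both results come from a criterion for Lipschitz Stein domains: the Oka principle holds on all analytic polyhedra in the closed domain if and only if the structure sheaf of the given class is acyclic. Finally, we construct a smoothly bounded pseudoconvex domain on which the Oka principle fails for every finite H\"older--Zygmund exponent, even if a small loss of exponent is allowed.
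\end{abstract}

\maketitle

\section{Introduction}

A complex manifold $Y$ is \emph{Oka} if holomorphic maps to $Y$ from neighbourhoods of compact convex sets in Euclidean spaces are uniform limits of entire maps. By the work of Grauert, Gromov and Forstneri\v c, sections of a holomorphic bundle with Oka fibre over a Stein manifold satisfy the parametric h-principle with approximation \cite[Theorem 5.4.4]{F17}. This paper concerns its analogue with prescribed regularity at the boundary of a domain.

Throughout, $\Omega$ is a relatively compact Stein domain with Lipschitz boundary in a Stein manifold $X$ of dimension $n$. For a regularity class $\F$ on $\overline\Omega$, let $\FO$ be the sheaf on $\overline\Omega$ of functions which are locally of class $\F$ and holomorphic in $\Omega$. We write $\Lambda^r$ for the big H\"older--Zygmund class, which equals $C^{k,\alpha}$ when $r=k+\alpha$ with $0<\alpha<1$. The little class $\lambda^r$ is the closure of the smooth functions in $\Lambda^r$.

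For strongly pseudoconvex $\Omega$, Drinovec Drnov\v sek and Forstneri\v c \cite{DF} proved the one-parametric Oka principle in the class $C^k$, assuming that the boundary is of class $C^{\max(k,2)}$. Forstneri\v c \cite[Theorems 1.1, 6.1]{F26} proved the parametric Oka principle in $\lambda^r$ for $C^2$ boundaries; see Teleman \cite{Te} for related extension theorems. For bundles of class $\Lambda^r$, the sections found in \cite[Theorem 1.2]{F26} are only of class $\Lambda^s$ with $s<r$, and the case $s=r$ is left open in \cite[Remark 1.3]{F26}. On weakly pseudoconvex domains in $\C^n$, Sebbar \cite{Se} treated principal bundles of class $C^\infty$.

Our first result removes the loss of exponent. It also covers arbitrary Oka fibres over weakly pseudoconvex domains.

\begin{theorem}\label{th:main}
Assume one of the following.
\begin{enumerate}
\item[(i)] $\Omega$ is strongly pseudoconvex with $C^2$ boundary, and $\F$ is $\Lambda^r$ or $\lambda^r$ $(r>0)$, $C^k$ or $C^{k-1,1}$ $(k\ge1)$, or $C^\infty$.
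\item[(ii)] $\Omega$ is pseudoconvex with $C^\infty$ boundary, and $\F$ is $C^\infty$ or the Sobolev class $W^{k,2}$ for an integer $k>n$.
\item[(iii)] $\Omega$ is a smoothly bounded domain of finite type, either convex in $\C^n$ or pseudoconvex in $\C^2$, and $\F$ is $\Lambda^r$ or $\lambda^r$ $(r>0)$.
\end{enumerate}
Let $Z\to\overline\Omega$ be a fibre bundle of class $\FO$ with Oka fibre. Then the inclusion of the space of sections of class $\FO$, with the $\F$-topology, in the space of continuous sections is a weak homotopy equivalence. More precisely, the Oka principle of Definition \ref{def:OP} holds on $\overline\Omega$.
\end{theorem}

In particular, every continuous section is homotopic to a section of class $\FO$. Every path between two sections of class $\FO$ can be deformed, with fixed ends, to a path of such sections.

By a \emph{polyhedron} we mean a set
\[
D=\{x\in\overline\Omega:|g_1(x)|\le1,\dots,|g_m(x)|\le1\},\qquad g_j\in\FO(\overline\Omega).
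\]
Both $\overline\Omega$ and $\varnothing$ are polyhedra. Neighbourhoods are taken in $\overline\Omega$, and ``near'' means ``on a neighbourhood of''.

\begin{definition}\label{def:OP}
The \emph{Oka principle holds on a polyhedron $D$} if the following is true. Let $Z$ be a bundle of class $\FO$ with Oka fibre over an open set $U\supset D$, and let $L\subset D$ be a polyhedron. Let $P\subset\R^d$ be compact, and let $Q\subset P$ be a closed, possibly empty, strong neighbourhood deformation retract. Let $(f_p)_{p\in P}$ be a continuous family of continuous sections over $U$. Assume that it is a continuous family of $\FO$-sections near $L$, and that $(f_p)_{p\in Q}$ is such a family over $U$.

Then there is a homotopy $f_{p,s}$, $s\in[0,1]$, starting at $f_p$ and fixed on $Q$, such that $f_{p,1}$ is a continuous family of $\FO$-sections near $D$. On a fixed neighbourhood of $L$, the homotopy can be chosen to be a continuous family of $\FO$-sections arbitrarily close to $f_p$ in the $\F$-topology.
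\end{definition}

Theorem \ref{th:main} is a consequence of the following criterion. Admissible classes are defined in Subsect.~\ref{ss:classes}; they include all those named above.

\begin{theorem}\label{th:criterion}
For an admissible class $\F$ on $\overline\Omega$, the following are equivalent.
\begin{enumerate}
\item[(a)] $H^q(\overline\Omega,\FO)=0$ for all $q\ge1$.
\item[(b)] $H^1(D,\FO)=0$ for every polyhedron $D$.
\item[(c)] The Oka principle holds on every polyhedron.
\end{enumerate}
These conditions are satisfied if
\begin{enumerate}
\item[(d)] for all $q\ge1$, every $\dbar$-closed $(0,q)$-form with coefficients in $\F$ equals $\dbar u$ for a form $u$ with coefficients in $\F$.
\end{enumerate}
\end{theorem}

Thus the first Cousin problem is the only obstruction. No gain of regularity for $\dbar$ is needed, nor density of smooth functions, nor a Stein neighbourhood basis of $\overline\Omega$. The obstruction does occur.

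\begin{theorem}\label{th:counter}
There is a bounded pseudoconvex domain $\Omega\subset\C^4$ with $C^\infty$ boundary with the following property. For every $r>0$, some principal $(\C,+)$-bundle of class $\lambda^r_{\mathcal O}$ over $\overline\Omega$ has no section of class $\Lambda^s_{\mathcal O}$ for any $s>\max\{0,r-1/14\}$.
\end{theorem}

Such a bundle has continuous sections. Hence neither Theorem 1.1 nor Theorem 1.2 of \cite{F26} extends to all smoothly bounded pseudoconvex domains. The loss is nevertheless bounded for $r>n+1$: Theorem \ref{th:main}(ii) applies through the inclusions $\Lambda^r\subset W^{k,2}\subset\Lambda^{k-n}$ for $n<k<r$. We do not determine the optimal loss.

The classification of bundles extends as well; compare \cite[Theorem 1.7]{F26} and \cite{Se}.

\begin{corollary}\label{cor:principal}
Assume condition {\rm(a)}, and let $G$ be a complex Lie group. The classification of principal $G$-bundles of class $\FO$ on $\overline\Omega$ agrees with their topological classification. In particular, this holds for vector bundles.
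\end{corollary}

We follow the method of gluing sprays from \cite{DF,F17,F26}, with two changes. First, we approximate a spray only uniformly. Approximation in the $\F$-topology is needed just for a vector-valued transition map, and there a linear Runge theorem provides it. Second, we expand the gluing equation in power series whose coefficients are global functions, and solve it in a Wiener algebra. The expansion is Oka's device of adding variables \cite[Sect.~2.7]{Ho}, and the splitting is the Laurent decomposition used by Tate \cite{Ta}. For related Oka principles for Banach algebras, see \cite{BH,Br}.

Theorem \ref{th:counter} uses the method of estimating Taylor coefficients on Hartogs domains, by which Sibony \cite{Si} and Berndtsson \cite{Be} disproved uniform estimates for $\dbar$. The use of an auxiliary variable to obtain a power loss was suggested by Du's example \cite{Du}.

\section{Preliminaries}

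\subsection{Admissible classes}\label{ss:classes}
Put $K=\overline\Omega$. A Banach algebra of continuous functions on $K$ is \emph{admissible} if it contains $C^\infty(X)|_K$ and the reciprocals of its zero-free elements. An \emph{admissible class} $\F$ is the intersection of a decreasing, possibly constant, sequence of such algebras, with its Fr\'echet topology. We write $\|\cdot\|$ for any one of their submultiplicative norms. The classes in Theorem \ref{th:main} are admissible; for the Zygmund classes see \cite[Sect.~2]{F26}.

A \emph{cutoff} is a smooth function with values in $[0,1]$. For open $U\subset K$, let $\F(U)$ consist of the functions $f$ such that $\chi f\in\F$ for all cutoffs $\chi$ supported in $U$. It is a Fr\'echet space with seminorms $\|\chi f\|$, and $\FO(U)$ is a closed subspace. In an admissible Banach algebra the spectrum of a function is its range. Hence, for $g\in\F(U)$,
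\begin{equation}\label{eq:powers}
\|\chi g^j\|=O(\theta^j)\quad\text{if $|g|<\theta$ on $\operatorname{supp}\chi$}.
\end{equation}
Indeed, $\chi g^j=\chi(\chi'g)^j$ for a cutoff $\chi'$ with slightly larger support.

If $P\subset\R^d$ is compact, the algebra $C(P,\F)$ on $K\times P$ has the same properties, with continuous families of cutoffs as cutoffs. We again write $\FO$ for the sheaf of its local sections which are holomorphic on $\Omega$ for each parameter. Its sections over $U\times P_0$ are the continuous maps $P_0\to\FO(U)$.

Until the end of Sect.~\ref{sec:gluing} we work on $\K=K\times P$, denote its points by $x$, and put $\A=\FO(\K)$. Polyhedra in $\K$ are defined by functions in $\A$.

\subsection{Maps and fibre bundles}
A function $\phi(x,w)$ on an open subset of $\K\times\C^N$ is \emph{of class $\FO$} if, on product neighbourhoods, $w\mapsto\phi(\cdot,w)$ is holomorphic with values in $\FO(U)$. It is equivalent to require that this map be locally bounded and that $\phi$ be holomorphic in $w$; see \cite{AN}. Charts extend the definition to continuous maps with manifolds in place of $\C^N$ and $\C$.

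A fibre bundle with fibre $Y$ is of class $\FO$ if its transition maps $\phi_{ij}(x,y)$ are of this class, with $\phi_{ij}(x,\cdot)\in\operatorname{Aut}Y$. For the Zygmund classes this is the notion used in \cite[Subsect.~2.4]{F26}. The $\F$-topology on sections is defined in local coordinates.

The following is a form of the holomorphic functional calculus in infinitely many variables.

\begin{lemma}\label{lem:calculus}
A function is of class $\FO$ if and only if it is locally of the form $\Phi(u(x),w)$. Here $u=(u_1,u_2,\dots)$ is an absolutely summable sequence in some $\FO(U)$, viewed as a map $U\to\ell^1$, and $\Phi$ is holomorphic on an open subset of $\ell^1\times\C^N$.
\end{lemma}

\begin{proof}
For necessity, take the $u_i$ to be the suitably scaled Taylor coefficients in $w$.

For sufficiency, partitions of unity allow us to fix one norm and work near one point $(x_0,0)$. We may assume that $u(x_0)=0$, and that $|\Phi|\le M$ for $\|u\|_1<2R$ and $\max|w_j|<R$. Choose a cutoff $\chi$ equal to $1$ near $x_0$, and then $m$ such that $\sum_{i>m}\|\chi u_i\|<R/(2e)$. Split the $\ell^1$ variable as $(s,t)$ with $s\in\C^m$, and expand
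\[
\Phi(s,t,w)=\sum s^\alpha w^\beta\Phi_{\alpha\beta j}(t).
\]
The polynomial $\Phi_{\alpha\beta j}$ is $j$-homogeneous, of norm at most $M(m/R)^{|\alpha|}R^{-|\beta|-j}$. Polarisation increases this norm by a factor of at most $e^j$. Substituting $t=(\chi u_i)_{i>m}$ therefore gives an element of the Banach algebra of norm $O\bigl((m/R)^{|\alpha|}R^{-|\beta|}2^{-j}\bigr)$.

Let $\chi_1$ be a cutoff equal to $1$ near $x_0$, supported where $\chi=1$ and $|u_i|<R/(2m)$ for $i\le m$. As in \eqref{eq:powers}, $\|\chi_1u_1^{\alpha_1}\cdots u_m^{\alpha_m}\|=O((R/2m)^{|\alpha|})$. So the series for $\chi_1\Phi(u,w)$ converges in norm, uniformly for $\max|w_j|<R/2$. Holomorphy on $\Omega$ is clear.
\end{proof}

By the lemma and the holomorphic implicit function theorem in Banach spaces, the class $\FO$ is closed under composition in the fibre variables and under solving nondegenerate equations in them. These operations are continuous in parameters, since $P$ is arbitrary. We use these facts without comment.

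\subsection{Cutting polyhedra}
For $D=\{|g_j|\le1\}$ and $\rho>1$, put $D^\rho=\{|g_j|\le\rho\}$. These sets form a neighbourhood basis of $D$. A zero-free function $u\in\A$ defines a \emph{cut} of $D$ into the polyhedra
\begin{equation}\label{eq:cut}
A=D\cap\{|u|\le1\},\qquad B=D\cap\{|1/u|\le1\},\qquad C=A\cap B.
\end{equation}
We call $B$ the \emph{cap}. Since $A^\rho\cup B^\rho=D^\rho$ and $A^\rho\cap B^\rho=C^\rho$, sections near $A$ and near $B$ which agree near $C$ define a section near $D$.

\begin{lemma}\label{lem:caps}
Let $L\subset D$ be polyhedra, $U_0$ a neighbourhood of $L$, and $\mathcal U$ an open cover of $D$. There are polyhedra $L\subset D_0\subset\dots\subset D_l=D$ with $D_0\subset U_0$ such that each $D_{j-1}$ is the part $A$ of a cut of $D_j$ whose cap lies in a member of $\mathcal U$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the family of polyhedra containing $L$ which arise from $D$ by finitely many such cuts. It is closed under finite intersections, because two sequences of cuts can be performed in succession. By compactness it suffices to show that $D_\infty=\bigcap\mathcal G$ equals $L$.

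Choose an injective map $\iota:\K\to\C^m$ whose components lie in $\A$ and include the functions defining $L$. Then $L$ is the preimage of the convex hull of $\iota(L)$. If $D_\infty\ne L$, some closed ball contains $\iota(L)$ but not $\iota(D_\infty)$. Let $x_0\in D_\infty$ be a point whose image is farthest from the centre.

There is a complex linear function $\ell$ such that $\operatorname{Re}\ell\circ\iota$ attains its maximum on $D_\infty$ only at $x_0$, and $x_0\notin L$. Take $t$ slightly below this maximum and put $u=\exp(\ell\circ\iota-t)$. Then $|u|<1$ on $L$, $|u(x_0)|>1$, and $D_\infty\cap\{|u|\ge1\}$ lies in a member of $\mathcal U$. By compactness, the last property also holds for some $D'\in\mathcal G$ in place of $D_\infty$. So $D'\cap\{|u|\le1\}$ belongs to $\mathcal G$ and omits $x_0$, a contradiction.
\end{proof}

\section{Cohomology and approximation on polyhedra}

We treat two complexes together. A \emph{$q$-cochain near a compact set $L$} will be one of the following:
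\begin{itemize}
\item a \v Cech cochain of $\FO$ on a finite family of open sets covering $L$;
\item when $\K=K$, a $(0,q)$-form $\omega$ near $L$ such that $\omega$ and $\dbar\omega$ have coefficients locally in $\F$.
\end{itemize}
We write $d$ for the differential. \emph{Shrinking} means refining the cover or the neighbourhood; there is a cofinal sequence of shrinkings. On a fixed cover or neighbourhood the cochains form a Fr\'echet $\A$-module, and $d$ is $\A$-linear. Let $\mathbf H^q(L)$ be the cohomology of the direct limit. In the \v Cech case it is $H^q(L,\FO)$.

\begin{lemma}\label{lem:selection}
Suppose that $\mathbf H^q(L)=0$, where $q\ge1$. Fix a cover or neighbourhood of $L$. After one fixed shrinking, there is a continuous map $\sigma$ on its $q$-cocycles with $d\sigma(c)=c$ and $\sigma(0)=0$.
\end{lemma}

\begin{proof}
The pairs $(c,b)$ with $db=c$ on the $j$th shrinking form a Fr\'echet space $E_j$. The projections of the $E_j$ cover the space of cocycles. By Baire's theorem and the open mapping theorem, one projection is surjective. It has a continuous right inverse by Michael's selection theorem \cite{Mi}. Subtract its value at $0$.
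\end{proof}

\begin{lemma}\label{lem:oka}
Let $L'$ be compact, $g\in\A$, and $L=L'\cap\{|g|\le1\}$. Suppose that $\mathbf H^{q+1}(L')=0$, where $q\ge0$. After shrinking, every $q$-cocycle $f$ near $L$ equals $\sum_{j\ge0}g^jf_j$. Here the $f_j$ are $q$-cocycles on a fixed cover or neighbourhood of $L'$, and $\theta^jf_j\to0$ for some $\theta>1$.

If in addition $q\ge1$ and $\mathbf H^q(L')=0$, then $\mathbf H^q(L)=0$.
\end{lemma}

\begin{proof}
Choose $\theta>1$ such that $f$ is defined near $L'\cap\{|g|\le\theta\}$. We first find a cochain $\tilde f$ near $L'$ which equals $f$ on $\{|g|<\theta\}$ and whose differential is supported in $\{|g|>\theta\}$. In the \v Cech case, add the set $\{|g|>\theta\}$ to the cover and extend $f$ by zero on the new multi-indices. For forms, multiply $f$ by a cutoff.

The cocycles $\omega_j=g^{-j-1}d\tilde f$ satisfy $\theta^j\omega_j\to0$ by \eqref{eq:powers}. Lemma \ref{lem:selection} gives $v_j=\theta^{-j}\sigma(\theta^j\omega_j)$ with $dv_j=\omega_j$ and $\theta^jv_j\to0$. Put
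\[
f_0=\tilde f-gv_0,\qquad f_j=v_{j-1}-gv_j\quad(j\ge1).
\]
These are cocycles, and $\sum_{j\le l}g^jf_j=\tilde f-g^{l+1}v_l$ converges to $f$ on $\{|g|<\theta\}$.

For the last assertion, solve $dh_j=f_j$ with $\theta^jh_j\to0$ in the same way. Then $f=d\sum g^jh_j$ near $L$.
\end{proof}

\begin{proposition}\label{prop:acyclic}
In Theorem \ref{th:criterion} we have {\rm(d)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(a)}. If {\rm(a)} holds, then $H^q(D,\FO)=0$ for all $q\ge1$, all $P$, and all polyhedra $D\subset K\times P$.
\end{proposition}

\begin{proof}
Assume (d). By Lemma \ref{lem:oka} and induction on the number of defining functions, $\dbar$ is solvable in class $\F$ near every polyhedron $D\subset K$. Given a $1$-cocycle $(c_{ij})$ near $D$, a smooth partition of unity gives $b_i$ of class $\F$ with $b_i-b_j=c_{ij}$. The forms $\dbar b_i$ have coefficients of class $\F$ and define a closed form near $D$. Subtracting a primitive from all the $b_i$ proves (b).

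Assume (b). We show by induction on $q$ that $H^q(D,\FO)=0$ for all polyhedra $D\subset K$. Let $q\ge2$. For any cut, $H^{q-1}(C,\FO)=0$, so the Mayer--Vietoris sequence shows that a class which vanishes on $A$ and $B$ vanishes on $A\cup B$. Every class vanishes locally, so Lemma \ref{lem:caps} with $L=U_0=\varnothing$ completes the induction.

Assume (a), and let $\pi:K\times P\to P$ be the projection. The stalk of $R^q\pi_*\FO$ at $p$ is $H^q(K\times\{p\},\FO)$. Its elements are represented by continuous families of cocycles on a finite cover of $K$, parametrised by a neighbourhood of $p$. For $q\ge1$ these are coboundaries of continuous families by Lemma \ref{lem:selection}. The sheaf $\pi_*\FO$ is fine, being a module over the continuous functions. So $H^q(K\times P,\FO)=0$ by the Leray spectral sequence, and Lemma \ref{lem:oka} passes the vanishing to all polyhedra.
\end{proof}

\emph{We assume condition {\rm(a)} until the end of Sect.~\ref{sec:gluing}.}

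\begin{proposition}\label{prop:linear}
Let $L=\{|g_1|\le1,\dots,|g_m|\le1\}\subset\K$.
\begin{enumerate}
\item If $U\supset L^\rho$ is open, every $f\in\FO(U)$ can be written on $L^\rho$ as $\sum_\nu a_\nu g^\nu$ with $(\rho^{|\nu|}a_\nu)_\nu\in\ell^1(\A)$. For a sequence of functions tending to $0$, these coefficient families can be chosen to tend to $0$ in $\ell^1(\A)$.
\item Every function of class $\FO$ near $L$ is a limit of elements of $\A$ in $\FO(U')$, for some open $U'\supset L$.
\item If $M$ is a matrix of class $\FO$ and of constant rank near $L$, then $MM'M=M$ for some matrix $M'$ of class $\FO$ near $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By rescaling we may take $\rho=1$. The functions on $L$ of the stated form make up a Fr\'echet space, a quotient of $\ell^1(\A)$, on which point evaluations are continuous. If restriction maps $\FO(U)$ into this space, it is continuous by the closed graph theorem. Null sequences then lift to null sequences by the open mapping theorem. So the first assertion implies the second.

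We prove the first by induction on $m$; the case $m=0$ is trivial. Lemma \ref{lem:oka} with $q=0$ gives $f=\sum g_m^jf_j$, where $\theta^jf_j\to0$ near $\{|g_1|\le1,\dots,|g_{m-1}|\le1\}$. Apply the inductive hypothesis to this null sequence.

(2) By \eqref{eq:powers}, the series in (1) converges in $\FO(\{\max|g_j|<\rho\})$.

(3) Let $k$ be the rank, and let $\Delta_I$ be the $k\times k$ minors. Let $M_I$ be $\Delta_I$ times the adjugate of the corresponding submatrix, placed in the transposed position and padded with zeros. Then $MM_IM=\Delta_I^2M$. The functions $\Delta_I^2$ have no common zero, so their Koszul complex is an exact sequence of sheaves on $L$. Its terms are acyclic, hence $\sum v_I\Delta_I^2=1$ for some $v_I$ of class $\FO$ near $L$. Put $M'=\sum v_IM_I$.
\end{proof}

\section{A gluing lemma, Theorem A, and sprays}\label{sec:gluing}

All maps in this section are of class $\FO$. The next two results concern a cut \eqref{eq:cut} of $D=\{|g_j|\le1\}\subset\K$.

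\begin{lemma}\label{lem:gluing}
Let $\Gamma(x,w,t)$ be a $\C^k$-valued map near $C\times\{0\}\subset\K\times\C^N\times\C^{N'}$ such that $\partial_w\Gamma(x,0,0)$ is surjective. Assume that $\Gamma(x,0,t)=O(|t|^\kappa)$ for an integer $\kappa\ge1$. Then there are maps $a(x,t)$ near $A\times\{0\}$ and $b(x,t)$ near $B\times\{0\}$, both $O(|t|^\kappa)$, such that
\[
\Gamma(x,a(x,t),t)=b(x,t)\quad\text{near }C\times\{0\}.
\]
\end{lemma}

\begin{proof}
By Proposition \ref{prop:linear}(3), the matrix $M=\partial_w\Gamma(\cdot,0,0)$ has a right inverse near $C$. By part (2), there are matrices $R_i$ with entries in $\A$ such that $MR_i\to I$ on a fixed open set $U\supset C$. We take $U$ so small that $\Gamma$ is defined on the product of $U$ and a polydisc. Fix $\rho>1$ with $C^\rho\subset U$.

Let $\W$ be the Banach algebra of series
\[
\sum_{\nu\in\mathbb Z_+^m,\ j\in\mathbb Z}c_{\nu j}\zeta^\nu\xi^j,\qquad\text{with norm}\quad\sum|c_{\nu j}|\rho^{|\nu|+|j|}.
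\]
Write $\W=\W_+\oplus\W_-$ according as $j\ge0$ or $j<0$. The projection $\pi_+$ onto $\W_+$ has norm one. Apply Proposition \ref{prop:linear}(1) to the defining functions $g_1,\dots,g_m,u,1/u$ of $C$. It shows that each function in $\FO(U)$ has a \emph{lift}: a series of the above form, with coefficients absolutely summable in $\A$ for these weights, which returns the function on $C^\rho$ when $\zeta=g(x)$ and $\xi=u(x)$. Null sequences have lifts tending to zero.

Fix $i$ so large that $MR_i$ has a lift $I+E(x)$ in which $E(x)$ has norm less than $1/2$ as an operator on $\W^k$, for all $x\in\K$. Replacing $w$ by $R_i(x)w$, we may assume that $N=k$ and that $I+E$ lifts $\partial_w\Gamma(\cdot,0,0)$.

Write $\Gamma=\sum\Gamma_{\alpha\beta}(x)w^\alpha t^\beta$. For some $\delta>0$, the functions $(2\delta)^{|\alpha|+|\beta|}\Gamma_{\alpha\beta}$ form a null sequence in $\FO(U)^k$. Lift this sequence, using $I+E$ for the terms linear in $w$ and zero for the terms that vanish. We obtain
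\[
\widetilde\Gamma(x;w,t)=\sum_{(\alpha,\beta)\ne0}c_{\alpha\beta}(x)w^\alpha t^\beta,\qquad c_{\alpha\beta}(x)\in\W^k.
\]
The coefficients of all the $c_{\alpha\beta}$, weighted by $\delta^{|\alpha|+|\beta|}\rho^{|\nu|+|j|}$, form an absolutely summable family in $\A$. We view it as a map $c:\K\to\ell^1$.

Consider the equation
\[
\pi_+\widetilde\Gamma(x;\tilde a,t)=0,\qquad\tilde a\in\W_+^k.
\]
For small $\tilde a$ and $t$, its left side is a holomorphic function of $(c(x),\tilde a,t)$. It vanishes at $\tilde a=0$, $t=0$, where its $\tilde a$-derivative is the invertible operator $I+\pi_+E(x)$. The implicit function theorem and the compactness of $\K$ give a unique small solution $\tilde a(x,t)$ for small $t$. Locally it is a holomorphic function of $(c(x),t)$. So is $\tilde b=\widetilde\Gamma(x;\tilde a,t)\in\W_-^k$. Both are $O(|t|^\kappa)$, because $\widetilde\Gamma(x;0,t)$ is.

Now evaluate at $\zeta=g(x)$, $\xi=u(x)$. By Lemma \ref{lem:calculus}, $\tilde a$ gives a map $a$ of class $\FO$ on $\{\max|g_j|<\rho,\ |u|<\rho\}$. Likewise $\tilde b$ gives a map $b$ on $\{\max|g_j|<\rho,\ |u|>1/\rho\}$. On the intersection, evaluation is a continuous algebra homomorphism on $\W$. Hence $\Gamma(x,a,t)=b$.
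\end{proof}

\begin{corollary}\label{cor:gluing}
Let $\gamma(x,w)$ be a $\C^k$-valued map near $C\times\{0\}$ with $\gamma(\cdot,0)=0$ and $\partial_w\gamma(\cdot,0)$ surjective. Let $e_i\to0$ in $\FO(U)^k$, where $U\supset C$, and let $\mu:P\to[0,1]$ be continuous. For large $i$ there are $a_i$ and $b_i$ on fixed neighbourhoods of $A$ and $B$, tending to $0$ and vanishing where $\mu=0$, such that
\[
\gamma(x,a_i(x))-b_i(x)=\mu e_i(x)\quad\text{near }C.
\]
\end{corollary}

\begin{proof}
Choose positive numbers $t_i\to0$ such that $e_i/t_i\to0$. Put $T=\{0\}\cup\{1/i:i\ge1\}$. The sequence $e_i/t_i$ defines a map $e$ of class $\FO$ on $U\times T$. Apply Lemma \ref{lem:gluing} on $\K\times T$ to $\Gamma=\gamma-te$, and substitute $t=t_i\mu$.
\end{proof}

\begin{proposition}[Theorem A]\label{prop:A}
A vector bundle $E$ of class $\FO$ near a polyhedron $D\subset\K$ is spanned near $D$ by finitely many sections of class $\FO$.
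\end{proposition}

\begin{proof}
By Lemma \ref{lem:caps} with $L=U_0=\varnothing$, it suffices to treat a cut for which $E$ is trivial near $B$ and there is an epimorphism $M$ from a trivial bundle onto $E$ near $A$. Fix $x_0\in D$. After multiplying $u$ by a constant close to $1$, we may assume that $|u(x_0)|\ne1$. We apply Corollary \ref{cor:gluing} to $\gamma=M(x)w$, with $\mu=1$.

Suppose that $|u(x_0)|>1$. For a constant vector $v$, the maps $e_i=(u/u(x_0))^iv$ tend to $0$ near $C$ by \eqref{eq:powers}. The sections $Ma_i$ near $A$ and $b_i+e_i$ near $B$ glue, and their values at $x_0$ tend to $v$.

Suppose that $|u(x_0)|<1$. Put $\alpha_i=(u(x_0)/u)^iv$ and $e_i=-M\alpha_i$. Then $M(a_i+\alpha_i)$ and $b_i$ glue, and their values at $x_0$ tend to $M(x_0)v$.

In both cases the values of sections near $D$ form a dense linear subspace of $E_{x_0}$, hence all of it. Compactness finishes the proof.
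\end{proof}

\begin{proposition}\label{prop:spray}
Let $f$ be a section, near a polyhedron $D\subset\K$, of a fibre bundle $Z$ of class $\FO$. Let $E$ be the pullback by $f$ of the vertical tangent bundle. There is a family of sections $F(x,w)$ near $D\times\{0\}\subset\K\times\C^N$ such that $F(\cdot,0)=f$ and $M=\partial_wF(\cdot,0)$ maps onto $E$. There is also an idempotent matrix $\Pi$ near $D$ with $\ker\Pi=\ker M$.
\end{proposition}

\begin{proof}
Proposition \ref{prop:A} gives an epimorphism $M$ from a trivial bundle onto $E$. We construct $F$ with derivative $M$ along a chain from Lemma \ref{lem:caps}, starting with the empty set. Take the caps so small that $f(B)$ lies in a chart of the fibre in a local trivialisation.

Suppose that $F$ is given near $A$. Near $B$, use fibre coordinates centred at $f(x)$. Then
\[
\Gamma(x,w,t)=F(x,t+w)-M(x)t
\]
satisfies Lemma \ref{lem:gluing} with $\kappa=2$. The maps $F(x,t+a(x,t))$ and $M(x)t+b(x,t)$ glue to the required family near $A\cup B$.

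Proposition \ref{prop:A} for $E^*$ gives an embedding $J$ of $E$ in a trivial bundle. Apply Proposition \ref{prop:linear}(3) to the matrix $JM$, and put $\Pi=(JM)'JM$.
\end{proof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:criterion}}

We use the classical Oka principle \cite[Theorem 5.4.4]{F17} in the following form.

\smallskip\noindent
(OP) \emph{Let $S$ be a Stein manifold, $T\subset S$ a compact $\mathcal O(S)$-convex set, $Y$ an Oka manifold, and $Q'\subset P$ compact subsets of $\R^d$. Let $\phi:S\times P\to Y$ be continuous, holomorphic on a fixed neighbourhood of $T$ for all $p$, and holomorphic on $S$ for $p\in Q'$. Then $\phi$ is homotopic to a map which is holomorphic on $S$ for all $p$. The homotopy can be chosen fixed on $S\times Q'$ and arbitrarily small on $T\times P$.}

\begin{proof}[Proof of Theorem \ref{th:criterion}]
An element of $H^1(D,\FO)$ defines a principal $(\C,+)$-bundle near $D$. This bundle has a continuous section, and a section of class $\FO$ trivialises the cocycle. So (c) implies (b). By Proposition \ref{prop:acyclic}, it remains to prove that (a) implies (c).

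Take the data of Definition \ref{def:OP}, with fibre $Y$, and write $f(x,p)=f_p(x)$. From now on $x$ denotes a point of $K$. By enlarging $L$ and $D$ slightly, we may let the neighbourhood of $L$ depend on the accuracy of approximation. The deformation retraction and a cutoff give an arbitrarily small homotopy of $\mathrm{id}_P$, fixed on $Q$, to a map which sends a neighbourhood of $Q$ into $Q$. After composing with it, $f$ is of class $\FO$ near $(L\times P)\cup(D\times Q)$.

Cover $D$ by open sets $O\subset K$ with two properties. First, $Z$ is trivial over $O$. Second, $O$ lies in a holomorphic chart of $X$ in which, for some vector $\nu$, we have $x+\epsilon\nu\in\Omega$ for all $x\in O$ and all small $\epsilon>0$. This is possible because the boundary is Lipschitz.

By Lemma \ref{lem:caps}, it suffices to treat one cut $D'=A\cup B$ of a polyhedron $D'=\{|g_j|\le1\}\subset D$ by a function $u$, with $B\subset O$. We assume that $f$ is of class $\FO$ near $(A\times P)\cup(D\times Q)$. We must deform it to a family of class $\FO$ near $D'\times P$. The homotopy must be stationary for $p$ near $Q$, and must be of class $\FO$ and arbitrarily small near $A\times P$. Over $O$ we identify sections with maps to $Y$, on which we fix a complete Riemannian metric.

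\smallskip\noindent
\emph{Step 1: a spray.}
Let $\eta_0:P\to[0,1]$ be continuous, equal to $0$ on $Q$ and to $1$ outside a small neighbourhood of $Q$. The polyhedron $\{|g_j|\le1,\ |\eta_0u|\le1\}\subset K\times P$ contains $(A\times P)\cup(D'\times Q)$, and $f$ is of class $\FO$ near it. Apply Proposition \ref{prop:spray} to it.

We obtain $\rho>1$ with $B^\rho\subset O$, a compact neighbourhood $Q'$ of $Q$, and a ball $0\in W\subset\C^N$, such that $F(x,p,w)$ and $\Pi(x,p)$ are defined for $w\in W$ and $(x,p)$ near $(A^\rho\times P)\cup(B^\rho\times Q')$. Fix $1<\rho_1<\rho$ and a concentric ball $W_1\Subset W$, and put
\[
\Sigma=(C^{\rho_1}\times P)\cup(B^{\rho_1}\times Q').
\]

\smallskip\noindent
\emph{Step 2: uniform approximation.}
We claim that there is a map $G(x,p,w)\in Y$, continuous in all variables and holomorphic in $(x,w)$ on a neighbourhood of $B^{\rho_1}\times\C^N$ in $X\times\C^N$, with these properties:
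\begin{enumerate}
\item[($\alpha$)] $G$ is as close as desired to $F$ on $\Sigma\times\overline W_1$;
\item[($\beta$)] $G(\cdot,\cdot,0)$ is homotopic to $f$ on $B^{\rho_1}\times P$, by a homotopy which stays as close as desired to $f$ on $\Sigma$.
\end{enumerate}

The open set $V=\{x\in\Omega:\max|g_j|<\rho,\ |u|>1/\rho\}$ is Stein. Put $V_0=V\cap\{|u|<\rho\}$. For small $\epsilon>0$, the translation $\tau(x)=x+\epsilon\nu$ maps $B^{\rho_1}$ into $V$ and $C^{\rho_1}$ into $V_0$. Let $T_B$ and $T_C$ be the $\mathcal O(V)$-hulls of these two images. Then $T_C\subset V_0$.

Choose a cutoff $\chi(x,p)$ supported in the domain of $F$ and equal to $1$ on $(A^\rho\times P)\cup(B^\rho\times Q')$. The map $F(x,p,\chi(x,p)w)$, extended by $f$, is continuous on $V\times P\times W$. It is holomorphic on $V_0\times W$ for all $p$, and on $V\times W$ for $p\in Q'$. Apply (OP) on $V\times W$ with the compact set $T_C\times\overline W_1$, keeping the map fixed over $Q'$.

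Next compose the resulting map, in the variable $w$, with the radial retraction of $\C^N$ onto a closed ball strictly between $W_1$ and $W$. Apply (OP) on $V\times\C^N$ with the compact set $T_B\times\overline W_1$ and with no fixed parameters. This gives a map $G_1$, and we put $G(x,p,w)=G_1(\tau(x),p,w)$.

Property ($\alpha$) follows from the uniform continuity of $F$, if $\epsilon$ is small and both approximations are close. For ($\beta$), first use $f(x+s\epsilon\nu,p)$ for $s\in[0,1]$. Then use the two homotopies from (OP), restricted to $w=0$ and composed with $\tau$.

\smallskip\noindent
\emph{Step 3: gluing.}
The derivative $\partial_wF(x,p,0)$ maps $\operatorname{im}\Pi(x,p)$ isomorphically onto $T_{f(x,p)}Y$. By compactness there is $r_0>0$, independent of $G$, with the following property. If the approximation in ($\alpha$) is close enough, then for $(x,p)\in\Sigma$ and $|w|<r_0$ the equation
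\[
G(x,p,w+v)=F(x,p,w),\qquad v\in\operatorname{im}\Pi(x,p),\quad|v|<r_0,
\]
has a unique solution $v(x,p,w)$. This solution is nondegenerate, and it tends uniformly to $0$ as $G$ approaches $F$.

Thus $\gamma=w+v$ is of class $\FO$ over the interior of $\Sigma$. By Cauchy's estimates, $\partial_w\gamma(\cdot,\cdot,0)$ is invertible if $G$ is close enough to $F$. We now fix $G$ and put $\gamma_0=\gamma(\cdot,\cdot,0)$. Note that $\gamma_0$ is uniformly small, but need not be small in the $\F$-topology.

By Proposition \ref{prop:linear}(2), there are $\beta_i\in\FO(K\times P)^N$ converging to $\gamma_0$ in the $\F$-topology near $C\times P$. Choose a continuous function $\eta:P\to[0,1]$, equal to $1$ near $Q$ and supported in the interior of $Q'$. Apply Corollary \ref{cor:gluing} to $\gamma-\gamma_0$, with $e_i=\beta_i-\gamma_0$ and $\mu=1-\eta$. It gives $a_i\to0$ near $A\times P$ and $b_i\to0$ near $B\times P$, both vanishing where $\eta=1$, such that
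\[
\gamma(x,p,a_i)=\hat b_i:=b_i+\eta\gamma_0+(1-\eta)\beta_i\quad\text{near }C\times P.
\]
The map $\hat b_i$ is of class $\FO$ near $B\times P$. Since $G$ is entire in $w$, the section $G(x,p,\hat b_i)$ is defined there. It agrees near $C\times P$ with $F(x,p,a_i)$. These two sections glue to a family $f'$ of class $\FO$ near $D'\times P$. Where $\eta=1$ we have $a_i=0$ and $\hat b_i=\gamma_0$, so $f'=f$ there.

\smallskip\noindent
\emph{Step 4: the homotopy.}
Near $A\times P$ put $H^A_s=F(x,p,sa_i)$. This homotopy joins $f$ to $f'$, is of class $\FO$, and tends to the constant homotopy in the $\F$-topology as $i\to\infty$. Extend it by the constant homotopy near $D'\times Q$.

Near $B\times P$, let $H^B$ be the homotopy in ($\beta$) followed by $G(x,p,s\hat b_i)$. It also joins $f$ to $f'$. After shrinking the two domains, their intersection lies in $\Sigma$, and on it $\hat b_i=\gamma(x,p,a_i)$ is uniformly small for large $i$. So both homotopies stay uniformly close to $f$ on this intersection.

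Choose a cutoff supported in the domain of $H^A$ and equal to $1$ near $(A\times P)\cup(D'\times Q)$. Use it as a weight to interpolate from $H^B$ to $H^A$ along minimal geodesics. This gives a homotopy from $f$ to $f'$ near $D'\times P$ which equals $H^A$ near $(A\times P)\cup(D'\times Q)$. Multiplying the homotopy parameter by a cutoff in $x$ extends it over $U$. This completes the step, and the theorem follows after finitely many steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We verify condition (d).

In case (i), there is a solution operator for $\dbar$, independent of $r$, which maps closed $(0,q)$-forms of class $\Lambda^r$ to forms of class $\Lambda^{r+1/2}$ for all $r>0$ and $q\ge1$. This is due to Shi and Yao \cite{SY}; see \cite[Theorem 2.8]{F26} for Stein manifolds. Each listed Banach class lies between $\Lambda^{r+1/2}$ and $\Lambda^r$ for some $r$, and $C^\infty=\bigcap_r\Lambda^r$.

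In case (ii), condition (d) is Kohn's theorem on solving $\dbar$ in $W^{k,2}(\Omega)$ and in $C^\infty(\overline\Omega)$ \cite{K73,K77}.

In case (iii), $\dbar$ is solvable from $\Lambda^r$ to $\Lambda^{r+\delta}\subset\lambda^r$ for some $\delta>0$. See Yao \cite[Theorem 1.1]{Y} for convex domains and Shi \cite[Theorem 1.1]{Sh} for domains in $\C^2$.

Theorem \ref{th:criterion} now gives the Oka principle on $\overline\Omega$. Taking $L=\varnothing$ and $(P,Q)$ a closed ball and its boundary gives the weak homotopy equivalence.
\end{proof}

\section{The Oka principle for principal bundles}

\begin{proof}[Proof of Corollary \ref{cor:principal}]
The isomorphisms between two principal $G$-bundles of class $\FO$ are the sections of a bundle of class $\FO$ with fibre $G$. The components of $G$ are Oka. So topologically isomorphic bundles are isomorphic in class $\FO$ by Theorem \ref{th:criterion}.

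For existence we use the device of Arens and Calder\'on \cite{AC}. A topological $G$-bundle on $K$ extends to an open neighbourhood $O$ of $K$ in $X$. Embed $X$ properly in $\C^N$, and choose a ball $\mathbb B\supset K$. For each $\zeta$ in the compact set $(X\cap\overline{\mathbb B})\setminus O$, Proposition \ref{prop:linear}(3) gives $v^\zeta\in\FO(K)^N$ with $\sum_j(x_j-\zeta_j)v^\zeta_j(x)=1$ on $K$. Choose $M_\zeta>\max_K|v^\zeta|$. The inequalities
\[
|v|<M_\zeta,\qquad\Bigl|\sum_j(x_j-\zeta_j)v_j-1\Bigr|<1/2
\]
force $|x-\zeta|>1/(2M_\zeta)$. Hence these inequalities, for finitely many points $\zeta_1,\dots,\zeta_l$, define a Stein open set $S\subset(X\cap\mathbb B)\times\C^{Nl}$ which projects into $O$.

By Grauert's theorem \cite{Gr}, the pullback of the bundle to $S$ has a holomorphic structure. Pull this structure back by the map $K\to S$ given by $x\mapsto(x,v^{\zeta_1}(x),\dots,v^{\zeta_l}(x))$, which is of class $\FO$.
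\end{proof}

\section{Proof of Theorem \ref{th:counter}}

\subsection{The domain}
Use coordinates $(z,v,y,w)\in\C^*\times\C^3$. Let $\sigma\ge0$ be a smooth convex function on $\R$ with $\sigma=0$ on $(-\infty,3]$ and $\sigma(4)>1$. For $k\ge1$ put
\[
y_k=\frac1{2k},\qquad d_k=\frac1{40k^2},\qquad h_k(z)=\bigl(1-(e^{-2}z)^k\bigr)\bigl(1-(e^2z)^{-k}\bigr).
\]
Let $\kappa_k(y)=\kappa((|y|-y_k)/d_k)$, where $\kappa$ is a cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The functions $\kappa_k$ have disjoint supports. On the region $\bigl|\log|z|\bigr|\le4$, $|v|\le4$, define
\[
\varrho=|y|^2+|w|^2+\sigma(|v|)+\sigma\bigl(\bigl|\log|z|\bigr|\bigr)-1+\epsilon\sum_{k\ge1}e^{-5k}\kappa_k(y)^2|v^2h_k(z)|^2.
\]

On this region $|h_k|=O(e^{2k})$, and differentiation costs only powers of $k$. So the series converges in $C^\infty$. For holomorphic $g$, completing the square shows that the Levi form of $\kappa_k^2|g|^2$ is at least $-\mathrm{const}\,\|\kappa_k\|_{C^2}^2|g|^2|dy|^2$. For small $\epsilon\in(0,1/2)$ the term $|y|^2$ absorbs these negative contributions, so $\varrho$ is plurisubharmonic. Also $d\varrho\ne0$ on $\{\varrho=0\}$ for small $\epsilon$, since this holds for $\epsilon=0$. Thus $\Omega=\{\varrho<0\}$ is a smoothly bounded pseudoconvex domain.

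\subsection{The bundle}
Cover $\overline\Omega$ by $U_1=\{\log|z|<1\}$ and $U_2=\{\log|z|>-1\}$. Put
\[
n_k=\lceil e^{7k}\rceil,\quad\mu_k=e^{k/2},\quad w_k=\sqrt{1-y_k^2},\quad\zeta_k=y_ky+w_kw,\quad c_k=\mu_kv\,\zeta_k^{n_k}.
\]

We claim that $\mu_k|v||\zeta_k|^{n_k/2}$ is bounded on $U_1\cap U_2$, uniformly in $k$. On this set $|h_k|>1/3$. Where $\kappa_k=1$ we therefore have $|\zeta_k|^2\le1-\epsilon e^{-5k}|v|^4/9$, and hence
\[
|\zeta_k|^{n_k/2}\le\exp(-\epsilon|\mu_kv|^4/36).
\]
Elsewhere $\bigl||y|-y_k\bigr|\ge d_k$ and $|y|^2+|w|^2\le1$, so $|\zeta_k|\le\cos d_k$. The claim follows in both cases.

Since $\mu_k\le n_k$ and $|\zeta_k|\le1$, the derivatives of $c_k$ of order $m$ are $O(n_k^m)$ on $U_1\cap U_2$. Interpolation \cite[Lemma 2.3]{F26} gives $\|\chi c_k\|_{\Lambda^r}=O(n_k^r)$ for cutoffs $\chi$ supported in $U_1\cap U_2$. Consequently
\[
c=\sum_{k\ge1}k^{-2}n_k^{-r}c_k\in\lambda^r_{\mathcal O}(U_1\cap U_2).
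\]
Translation by $c$ defines a principal $(\C,+)$-bundle. A section of class $\Lambda^s_{\mathcal O}$ is a pair $a\in\Lambda^s_{\mathcal O}(U_1)$, $b\in\Lambda^s_{\mathcal O}(U_2)$ with $a-b=c$. Suppose that such a pair exists for some $s>0$.

\subsection{The obstruction}
Let $a_k(z)$ be the coefficient of $v\zeta^{n_k}$ in the Taylor series of $a(z,v,\zeta y_k,\zeta w_k)$, and define $b_k$ similarly. The integers $n_k$ are distinct, so
\begin{equation}\label{eq:jump}
a_k-b_k=k^{-2}n_k^{-r}\mu_k\quad\text{on }|z|=1.
\end{equation}

For $\bigl|\log|z|\bigr|\le3$, consider the torus
\[
|\zeta|=1-1/n_k,\qquad|v|=\min\{1,\ \mu_k^{-1}|h_k(z)|^{-1/2}\}.
\]
On it $\kappa_k=1$ and $\varrho\le-1/n_k+\epsilon e^{-7k}<0$. By the maximum principle, the corresponding bidisc lies in $\Omega$. The $j$th Fourier coefficient of a $\Lambda^s$ function on the circle is $O(j^{-s})$, with a constant controlled by its norm. Integrating over the torus, we find that $A_k=n_k^sa_k/\mu_k$ satisfies
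\[
|A_k(z)|\le\mathrm{const}\cdot\max\{e^{-k/2},|h_k(z)|^{1/2}\},\qquad e^{-3}\le|z|\le1,
\]
with a constant independent of $k$. Thus $A_k=O(1)$ on $|z|=1$, $A_k=O(e^{k/2})$ on $|z|=e^{-3}$, and $A_k=O(e^{-k/2})$ at the $k$ zeros of $h_k$ on $|z|=e^{-2}$.

Write $A_k=\sum\alpha_jz^j$. Averaging over these zeros gives
\[
\sum_{j\in\mathbb Z}\alpha_{jk}e^{-2jk}=O(e^{-k/2}).
\]
By Cauchy's estimates on $|z|=1$, the terms with $j>0$ sum to $O(e^{-2k})$. By Cauchy's estimates on $|z|=e^{-3}$, the term with index $j<0$ is $O(e^{k/2+jk})$, so these terms sum to $O(e^{-k/2})$. Hence $\alpha_0=O(e^{-k/2})$.

Since $h_k(1/z)=h_k(z)$, the same bound holds for the constant Laurent coefficient of $n_k^sb_k/\mu_k$. Now \eqref{eq:jump} gives $k^{-2}n_k^{s-r}=O(e^{-k/2})$. As $n_k\sim e^{7k}$, this forces $s\le r-1/14$. \qed

\begin{thebibliography}{99}
\bibitem{AN} W. Arendt and N. Nikolski, Vector-valued holomorphic functions revisited, Math. Z. 234 (2000), 777--805.
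\bibitem{AC} R. Arens and A. P. Calder\'on, Analytic functions of several Banach algebra elements, Ann. of Math. 62 (1955), 204--216.
\bibitem{Be} B. Berndtsson, A smooth pseudoconvex domain in $\C^2$ for which $L^\infty$-estimates for $\dbar$ do not hold, Ark. Mat. 31 (1993), 209--218.
\bibitem{BH} J. Bradd and N. Higson, Novodvorskii's theorem and the Oka principle, arXiv:2010.09428.
\bibitem{Br} A. Brudnyi, Oka principle on the maximal ideal space of $H^\infty$, arXiv:1707.01482.
\bibitem{DF} B. Drinovec Drnov\v sek and F. Forstneri\v c, Approximation of holomorphic mappings on strongly pseudoconvex domains, Forum Math. 20 (2008), 817--840.
\bibitem{Du} Y.-H. Du, Failure of bounded $\dbar$-solvability on pseudoconvex domains of finite type, arXiv:2611.03127.
\bibitem{F17} F. Forstneri\v c, Stein Manifolds and Holomorphic Mappings, 2nd ed., Springer, 2017.
\bibitem{F26} F. Forstneri\v c, The Oka principle for holomorphic fibre bundles of H\"older--Zygmund classes on strongly pseudoconvex domains, arXiv:2602.12598, version of 28 November 2026.
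\bibitem{Gr} H. Grauert, Analytische Faserungen \"uber holomorph-vollst\"andigen R\"aumen, Math. Ann. 135 (1958), 263--273.
\bibitem{Ho} L. H\"ormander, An Introduction to Complex Analysis in Several Variables, 3rd ed., North-Holland, 1990.
\bibitem{K73} J. J. Kohn, Global regularity for $\dbar$ on weakly pseudo-convex manifolds, Trans. Amer. Math. Soc. 181 (1973), 273--292.
\bibitem{K77} J. J. Kohn, Methods of partial differential equations in complex analysis, Proc. Sympos. Pure Math. 30, Part 1 (1977), 215--237.
\bibitem{Mi} E. Michael, Continuous selections I, Ann. of Math. 63 (1956), 361--382.
\bibitem{Se} A. Sebbar, Principe d'Oka--Grauert dans $A^\infty$, Math. Z. 201 (1989), 561--581.
\bibitem{Sh} Z. Shi, Sobolev and H\"older estimates for the $\dbar$ equation on pseudoconvex domains of finite type in $\C^2$, arXiv:2410.07655.
\bibitem{SY} Z. Shi and L. Yao, Sobolev $\frac12$ estimates for $\dbar$ equations on strictly pseudoconvex domains with $C^2$ boundary, Amer. J. Math. (2025).
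\bibitem{Si} N. Sibony, Un exemple de domaine pseudoconvexe r\'egulier o\`u l'\'equation $\dbar u=f$ n'admet pas de solution born\'ee pour $f$ born\'ee, Invent. Math. 62 (1980), 235--242.
\bibitem{Ta} J. Tate, Rigid analytic spaces, Invent. Math. 12 (1971), 257--289.
\bibitem{Te} A. Teleman, An extension theorem for bundles with respect to strictly pseudoconvex extensions, arXiv:2608.26404.
\bibitem{Y} L. Yao, Sobolev and H\"older estimates for homotopy operators of the $\dbar$-equation on convex domains of finite multitype, J. Math. Anal. Appl. 538 (2024), 128238.
\end{thebibliography}

\end{document}
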